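\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{Hermitian hypersurfaces have the largest automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1973 Stichtenoth characterized the Hermitian curve by the order of its automorphism group. We obtain such a characterization among smooth hypersurfaces of any dimension. Let $X\subset\PP^{N-1}$, $N\ge3$, be a smooth hypersurface of degree $q+1\ge 3$ over an algebraically closed field whose characteristic $p$ does not divide $q+1$. We prove that the order of the linear automorphism group of $X$ divides $q^{N(N-1)/2}\prod_{i=2}^N(q^i-(-1)^i)$. This extends a theorem of Gorinov over the complex numbers to groups of order divisible by $p$. We then prove that the order equals this number if and only if $q$ is a power of $p$ and $X$ is the Hermitian hypersurface. In particular, a Hermitian hypersurface has at least twice as many linear automorphisms as any other smooth hypersurface of the same degree and dimension over the same field.
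\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d\ge3$ over an algebraically closed field $\K$ of characteristic $p\geq 0$, where $N\ge3$. The group $\Lin(X)$ of projectivities preserving $X$ is finite, and it is the full automorphism group of $X$ unless $X$ is a plane cubic or a quartic surface; see \cite{MM,Chang}. It is a classical problem to find how large this group can be for given $d$ and $N$, and to describe the extremal hypersurfaces. Over the complex numbers the problem was recently solved by Esser and Li \cite{EL} and by Yang, Yu and Zhu \cite{YYZ}: apart from finitely many pairs $(d,N)$, the maximum is $d^{N-1}N!$ and is attained by the Fermat hypersurface.

In positive characteristic much larger groups occur. If $q$ is a power of $p$, then the Hermitian hypersurface
\[
\cH_{N,q}:\quad x_1^{q+1}+\dots+x_N^{q+1}=0
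\]
is preserved by the unitary group $\PGU(N,q)$, whose order is
\begin{equation}\label{eq:u}
u(N,q):=q^{N(N-1)/2}\prod_{i=2}^N\bigl(q^i-(-1)^i\bigr).
\end{equation}
Two cases are known in which this example is extremal. Stichtenoth \cite{Sti} proved that the Hermitian curves are the only curves of genus $g\ge2$ with at least $16g^4$ automorphisms; see \cite{HKT,GKT} for later developments. For cubic surfaces, the classification of Dolgachev and Duncan \cite{DD} shows that $\cH_{4,2}$ has the largest group. The first result rests on the Hurwitz genus formula and the second on the $27$ lines, so neither proof applies to hypersurfaces in general.

The number \eqref{eq:u} makes sense for every integer $q\ge2$, and it appears also in characteristic zero. Using the topology of the space of smooth forms, Gorinov \cite{Gor} showed that the group of linear substitutions fixing a smooth complex form of degree $d$ in $N$ variables has order dividing $d\cdot u(N,d-1)$. A linear group of order prime to $p$ lifts to characteristic zero together with an invariant form. Hence Gorinov's theorem controls the part of $|\Lin(X)|$ prime to $p$, but it gives no information on the Sylow $p$-subgroups, which for $\cH_{N,q}$ have order $q^{N(N-1)/2}$. This leaves the following question: \textit{does the Hermitian hypersurface have the largest linear automorphism group among all smooth hypersurfaces over $\K$ of its degree and dimension, and is it the only one with a group of that order?}

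We show that the answer is yes for every $N\geq 3$ and every power $q$ of $p$. More generally, for any degree $d$ not divisible by $p$ we prove that $|\Lin(X)|$ divides $u(N,d-1)$ (Theorem \ref{thm:divides}), and that equality holds exactly for Hermitian hypersurfaces (Theorem \ref{thm:equality}). The classification of finite simple groups is not used. Degrees divisible by $p$, in which there is no Hermitian hypersurface, are not treated here.

The divisibility follows, by an argument going back to Blichfeldt \cite{Bli}, from the fact that $g\mapsto(1-d)^{\dim\ker(g-1)}$ is a virtual character of the group of the form. Over the complex numbers this character was computed by Orlik and Solomon \cite{OS} and by Wall \cite{Wall}, and for the unitary group it is, up to sign, the Weil character of G\'erardin \cite{Ger}. The new point is that the formula holds for every smooth form and for elements of any order. We derive it from the construction used by Shioda and Katsura \cite{SK} for Fermat varieties. For the case of equality we prove that the Steinberg module is free over every $p$-group preserving a smooth form of degree $q+1$. This part uses ideas from the theory of support varieties; compare \cite{SFB,LN,Sob}.

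Section \ref{sec:prel} fixes the notation and collects the facts on hypersurfaces and modular representations that we need. The character formula and the divisibility are proved in Section \ref{sec:char}. In Section \ref{sec:equality} we determine the hypersurfaces attaining the bound. Section \ref{sec:examples} contains a Hurwitz-type bound and some examples.

\section{Preliminary results}\label{sec:prel}

\subsection{Smooth forms and their automorphisms}
Throughout the paper $N\ge3$ and $d\ge3$, the characteristic $p$ of $\K$ does not divide $d$, and $q:=d-1$. The integer $q$ is not assumed to be a prime power unless we say so. Let $V=\K^N$, and let $f\in\K[x_1,\dots,x_N]$ be a form of degree $d$ defining a smooth hypersurface $X\subset\PP(V)$. We put
\[
G:=\{g\in\GL(V)\mid f\circ g=f\}.
\]
The map $G\to\Lin(X)$ is surjective, and its kernel consists of the $d$-th roots of unity. Thus $G$ is finite and $|G|=d\,|\Lin(X)|$. The fixed space of $g\in G$ is denoted by $V^g$.

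Let $\Phi:V\to V^*$ be the gradient map, which sends $v$ to the differential of $f$ at $v$. Its components are forms of degree $q$.

\begin{lemma}\label{lem:gradient}
The following hold.
\begin{enumerate}
\item If $v\neq0$ then $\Phi(v)\ne0$. The partial derivatives of $f$ are linearly independent.
\item $\Phi(gv)=\Phi(v)\circ g^{-1}$ for all $g\in G$ and $v\in V$.
\item If $A\le G$ is diagonalizable and the character $\lambda$ of $A$ occurs in $V$, then so does $\lambda^{-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\nmid d$, Euler's identity shows that a common zero of the partial derivatives in $\PP(V)$ is a singular point of $X$. There is no such point, whereas any $N-1$ forms of positive degree have a common zero. This gives (1). Part (2) is the chain rule. If $A$ acts on $v\ne0$ through $\lambda$, then (2) yields $\Phi(v)\circ g=\lambda(g)^{-q}\Phi(v)$ for $g\in A$, and (3) follows from (1).
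\end{proof}

\subsection{Hermitian hypersurfaces}\label{subsec:herm}
We call $X$ \emph{Hermitian} if $q$ is a power of $p>0$ and $X$ is projectively equivalent to $\cH_{N,q}$. When $q$ is a power of $p$, the ideal $(x_1^q,\dots,x_N^q)$ is stable under $\GL(V)$. Hence $\GL(V)$ acts on
\[
\overline S:=\K[x_1,\dots,x_N]/(x_1^q,\dots,x_N^q).
\]
We write $\bar f$ for the image of $f$ in $\overline S$.

\begin{lemma}\label{lem:lang}
If $q$ is a power of $p$ and $\bar f=0$, then $X$ is Hermitian.
\end{lemma}

\begin{proof}
We have $f=\sum m_{ij}x_ix_j^q$, and the matrix $(m_{ij})$ is invertible by Lemma \ref{lem:gradient}(1). By the Lang--Steinberg theorem it equals $g^{T}g^{(q)}$ for some $g\in\GL(V)$, where $g^{(q)}$ is obtained by raising the entries of $g$ to the $q$-th power.
\end{proof}

For curves we will use the following result.

\begin{theorem}[\cite{Sti}]\label{thm:sti}
A curve of genus $\gamma\ge2$ over $\K$ has fewer than $16\gamma^4$ automorphisms, unless $p>0$ and it is isomorphic to $\cH_{3,q'}$ for a power $q'$ of $p$.
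\end{theorem}

\subsection{Modular representations}\label{subsec:modular}
In this subsection $p>0$. All modules have finite dimension over $\K$. If an operator $y$ on a module $M$ satisfies $y^p=0$, we say that $M$ is \emph{$y$-free} when it is free over $\K[y]/(y^p)$. This means that $y^{p-1}$ has the largest possible rank, namely $(\dim M)/p$.

\begin{theorem}[\cite{Car,Dade,Cho}, see also {\cite[Chapter 5]{Ben}}]\label{thm:rank}
Let $E$ be an elementary abelian $p$-group, $I$ the augmentation ideal of $\K E$, and $M$ a $\K E$-module.
\begin{enumerate}
\item If $y,y'\in I\setminus I^2$ and $y-y'\in I^2$, then $M$ is $y$-free if and only if it is $y'$-free.
\item If $M$ is $y$-free for all $y\in I\setminus I^2$, then $M$ is free.
\item A module for a finite $p$-group is free if its restrictions to all elementary abelian subgroups are free.
\end{enumerate}
\end{theorem}

Part (1) applies equally to an algebra $\K[c_0,\dots,c_r]/(c_0^p,\dots,c_r^p)$, which is isomorphic to the group algebra of an elementary abelian group.

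A representation of the additive group $\mathbb G_a$ is a matrix polynomial $\rho(t)=\sum_m\rho_mt^m$ with $\rho(0)=1$ and $\rho(t+t')=\rho(t)\rho(t')$. The last condition says that
\begin{equation}\label{eq:binom}
\rho_l\rho_m=\binom{l+m}{l}\rho_{l+m}.
\end{equation}
Equivalently, the matrices $B_j:=\rho_{p^j}$ commute, satisfy $B_j^p=0$, and
\begin{equation}\label{eq:digits}
\rho_m=\prod_j\frac{B_j^{m_j}}{m_j!}\qquad\text{for } m=\sum_jm_jp^j,\quad 0\le m_j<p;
\end{equation}
see \cite[I.7.8]{Jan}. In particular, the representations of degree less than $p^s$ in $t$ correspond to the tuples $(B_0,\dots,B_{s-1})$ of commuting matrices with zero $p$-th power.

Now let $q=p^a$. The \emph{Steinberg module} $\St$ is the space of regular functions $F$ on $\GL(V)$ such that
\[
F(bg)=\prod_{i=1}^{N}b_{ii}^{(q-1)(N-i)}\,F(g)\qquad\text{for all lower triangular } b\in\GL(V),
\]
on which $\GL(V)$ acts by right translation. Call \emph{top minor} of size $i$ any $i\times i$ minor taken from the first $i$ rows. By its definition, $\St$ contains every product formed with exactly $q-1$ top minors of each size $1,\dots,N-1$.

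\begin{theorem}[{\cite[II.3.18 and II.10.2]{Jan}}]\label{thm:steinberg}
The module $\St$ is a polynomial representation of degree $(q-1)N(N-1)/2$ and dimension $q^{N(N-1)/2}$. It is projective for the $a$-th Frobenius kernel of $\SL(V)$.
\end{theorem}

We use the projectivity in the following way. Let the elementary matrix $1+tE_{12}$ act on $\St$ as $\sum_m\varepsilon_mt^m$. Then $\St$ is projective for the $a$-th Frobenius kernel of this root subgroup, and therefore
\begin{equation}\label{eq:rootfree}
\St\ \text{ is $\varepsilon_{p^i}$-free for } 0\le i<a.
\end{equation}

\section{The character $\chi$ and the order of the automorphism group}\label{sec:char}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:divides}
Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d\geq3$, where $N\geq3$ and $p\nmid d$. Then $|\Lin(X)|$ divides $u(N,d-1)$.
\end{theorem}

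Define a function on $G$ by
\[
\chi(g):=(1-d)^{\dim V^g}.
\]
We will express $\chi$ through Lefschetz numbers. For this we need the two hypersurfaces
\[
Y:=\{f(v)=z^d\}\subset\PP(V\oplus\K),\qquad Z:=\{f(v)=f(w)\}\subset\PP(V\oplus V).
\]
Both are smooth by Lemma \ref{lem:gradient}(1), and their dimensions are $N-1$ and $2N-2$. We identify $X$ with the divisor $z=0$ of $Y$, and let $G$ act on $Y$ by $g(v:z)=(gv:z)$.

When $p$ divides the order of $g$, the fixed schemes of $g$ on $X$ and $Y$ need not be reduced. The reason for passing to $Z$ is that there the graph of $g$ becomes the linear subspace
\[
L_g:=\{(v:gv)\mid v\in V\setminus\{0\}\}\subset Z
\]
of dimension $N-1$, and the intersection of two linear subspaces is always smooth.

\begin{lemma}\label{lem:linear}
For every $g\in G$, the intersection number of $L_g$ and $L_1$ on $Z$ is $(1-\chi(g))/d$.
\end{lemma}

\begin{proof}
Put $m=\dim V^g$. If $m=0$, then the subspaces are disjoint and $\chi(g)=1$. Otherwise the scheme $L_g\cap L_1$ is a linear space $\PP^{m-1}$. Let $h$ be the hyperplane class. The normal bundle of $L_1$ in $Z$ has total Chern class $(1+h)^N/(1+dh)$, and the Segre class of $\PP^{m-1}$ in $L_g$ is $(1+h)^{m-N}$. By \cite[Proposition 6.1]{Ful}, the number $L_g\cdot L_1$ is the coefficient of $h^{m-1}$ in $(1+h)^m/(1+dh)$, that is,
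\[
\sum_{i=0}^{m-1}\binom mi(-d)^{m-1-i}=\frac{1-(1-d)^m}{d}.\qedhere
\]
\end{proof}

Let $\Gamma_g^Y\subset Y\times Y$ and $\Gamma_g^X\subset X\times X$ be the graphs of $g$. The Lefschetz numbers of $g$ are the intersection numbers $\Lambda(g,Y):=\Gamma_g^Y\cdot\Gamma_1^Y$ and $\Lambda(g,X):=\Gamma_g^X\cdot\Gamma_1^X$.

\begin{lemma}\label{lem:blowup}
For every $g\in G$ we have $\Lambda(g,Y)-\Lambda(g,X)=d\,(L_g\cdot L_1)$.
\end{lemma}

\begin{proof}
As in \cite{SK}, consider the rational map
\[
Y\times Y\dashrightarrow Z,\qquad\bigl((v:z),(w:z')\bigr)\mapsto(z'v:zw).
\]
Neither $v$ nor $w$ vanishes on $Y\times Y$, so the base scheme is $\{z=z'=0\}=X\times X$. Let $\sigma:T\to Y\times Y$ be the blow-up along this smooth subvariety of codimension two. Let $D$ be the exceptional divisor, $\tau:D\to X\times X$ its projection, and $\pi:T\to Z$ the resulting morphism.

On $T$ we can write $z=ez_1$ and $z'=ez_2$, where $e$ is an equation of $D$; then $\pi=(z_2v:z_1w)$. Let $Z^\circ\subset Z$ be the open set where both vector coordinates are nonzero. The map $(z_2v:z_1w:ez_1z_2)$ identifies $\pi^{-1}(Z^\circ)$ with
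\[
\{(v:w:z)\in\PP(V\oplus V\oplus\K)\mid v\neq0,\ w\ne0,\ f(v)=f(w)=z^d\}.
\]
Its inverse is induced by $(v:w:z)\mapsto((v:z),(w:z))$. In these coordinates $\pi$ forgets $z$, and $D$ has equation $z=0$. Hence $\pi$ is finite and flat of degree $d$ over $Z^\circ$.

Since $L_g\subset Z^\circ$, we get $\pi^*[L_g]=[Y_g]$, where $Y_g:=\{(v:gv:z)\mid f(v)=z^d\}\cong Y$. Therefore
\begin{equation}\label{eq:upstairs}
Y_g\cdot Y_1=d\,(L_g\cdot L_1).
\end{equation}

On the other hand, $Y_g$ is the strict transform of $\Gamma_g^Y$, which meets $X\times X$ in its smooth divisor $\Gamma_g^X$. The blow-up formula \cite[Theorem 6.7]{Ful} gives
\[
\sigma^*[\Gamma_g^Y]=[Y_g]+[\tau^{-1}(\Gamma_g^X)],
\]
because only the leading term of the Segre class of $\Gamma_g^X$ in $\Gamma_g^Y$ contributes in dimension $N-1$. We intersect this equality with $Y_1$. By the projection formula the left-hand side gives $\Lambda(g,Y)$. The variety $Y_1$ meets $D$ transversally, and $\tau$ maps $Y_1\cap D$ isomorphically onto $\Gamma_1^X$. Hence, by the projection formula for $\tau$, the last term gives $\Lambda(g,X)$. The claim now follows from \eqref{eq:upstairs}.
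\end{proof}

\begin{proposition}\label{prop:character}
The function $\chi$ is a virtual character of $G$ in characteristic zero.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:linear} and \ref{lem:blowup} give $\chi(g)=1-\Lambda(g,Y)+\Lambda(g,X)$. Let $\ell\neq p$ be a prime. By the Lefschetz trace formula \cite[VI.12]{Mil}, the number $\Lambda(g,Y)$ is the alternating sum of the traces of $g$ on the spaces $H^i(Y,\mathbb Q_\ell)$, and similarly for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divides}]
Virtual characters form a ring, so
\[
\Theta:=\prod_{i=0}^{N-1}\bigl(\chi-(-q)^i\bigr)
\]
is a virtual character of $G$. It vanishes at every $g\ne1$, since then $\dim V^g\le N-1$. Its inner product with the trivial character is therefore $\Theta(1)/|G|$, and this is an integer. Finally,
\[
|\Theta(1)|=\prod_{i=0}^{N-1}q^i\bigl(q^{N-i}-(-1)^{N-i}\bigr)=d\cdot u(N,q),
\]
while $|G|=d\,|\Lin(X)|$.
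\end{proof}

\section{Hypersurfaces attaining the bound}\label{sec:equality}

We now turn to the case of equality in Theorem \ref{thm:divides}.

\begin{theorem}\label{thm:equality}
Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d\geq3$, where $N\geq3$ and $p\nmid d$. Then $|\Lin(X)|=u(N,d-1)$ if and only if $X$ is Hermitian.
\end{theorem}

If $X$ is Hermitian, then $\Lin(X)$ contains a conjugate of $\PGU(N,q)$, and equality holds by Theorem \ref{thm:divides}. For the rest of the section we assume that $|\Lin(X)|=u(N,q)$. We first dispose of plane curves, and then show that $q$ is a power of $p$.

\begin{lemma}\label{lem:curves}
If $N=3$, then $X$ is Hermitian.
\end{lemma}

\begin{proof}
Let $d\ge4$. The genus of $X$ is $\gamma=q(q-1)/2$, and $u(3,q)>q^4(q-1)^4=16\gamma^4$. By Theorem \ref{thm:sti}, $X$ is isomorphic to a curve $\cH_{3,q'}$, and comparing genera gives $q'=q$. Isomorphic smooth plane curves of degree at least four are projectively equivalent \cite{Chang}.

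Let $d=3$, so that $|\Lin(X)|=216$. The group $\Lin(X)$ permutes the nine flexes of $X$, so the stabilizer of a flex has order at least $24$. An elliptic curve has that many automorphisms only if $p=2$ and its $j$-invariant is zero. This determines $X$ up to projective equivalence, and $\cH_{3,2}$ is such a curve.
\end{proof}

\begin{lemma}\label{lem:ppower}
If $N\ge4$, then $p>0$ and $q$ is a power of $p$.
\end{lemma}

\begin{proof}
Suppose that a prime $r\ne p$ divides $q$, and let $q_r$ be the largest power of $r$ dividing $q$. A Sylow $r$-subgroup $H$ of $G$ has order $q_r^{N(N-1)/2}$. As $H$ is an $r$-group and $r\ne p$, it consists of monomial matrices in a suitable basis. Let $A$ be its normal subgroup of diagonal matrices, and let $\lambda_1,\dots,\lambda_N$ be the characters of $A$ on the coordinate lines.

By Lemma \ref{lem:gradient}(3) each $\lambda_i^{-q}$ is again in this list, and it has smaller order than $\lambda_i$ if $\lambda_i\neq1$. So the number $m$ of indices $i$ with $\lambda_i=1$ is positive. The $\lambda_i$ generate the character group of $A$. If we adjoin them in order of increasing order, each nontrivial $\lambda_i$ enlarges the group generated so far by a factor dividing $q_r$. Hence $|A|\le q_r^{N-m}$.

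The group $H/A$ permutes the coordinate lines faithfully and preserves the set of the $m$ lines fixed pointwise by $A$. Its order thus divides $m!\,(N-m)!$. For $l\ge1$, the exponent of $r$ in $l!$ is at most $l-1$. It follows that $|H|\le q_r^{N-m}r^{N-2}$ if $m<N$, and $|H|\le r^{N-1}$ if $m=N$. In both cases $|H|\le q_r^{2N-3}$. This is impossible, because $2N-3<N(N-1)/2$ for $N\ge4$.
\end{proof}

\begin{remark}\label{rem:setup}
By Lemmas \ref{lem:lang}, \ref{lem:curves} and \ref{lem:ppower}, it remains to derive a contradiction from the assumptions
\[
N\ge4,\qquad q=p^a,\qquad \bar f\ne0,\qquad |G|=d\cdot u(N,q).
\]
We may also assume that $\K=\overline{\FF}_p$. Indeed, choose a finitely generated subring of $\K$ containing the coefficients of $f$ and the entries of the elements of $G$. Invert in it the resultant of the partial derivatives of $f$, a nonzero coefficient of $\bar f$, and a nonzero entry of $g-1$ for each $g\ne1$ in $G$. Modulo a maximal ideal we obtain a smooth form over a finite field, with nonzero image in $\overline S$, on which $G$ acts faithfully. By Theorem \ref{thm:divides}, $G$ is the full group of this form.
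\end{remark}

From now on the assumptions of Remark \ref{rem:setup} are in force. Let $U$ be a Sylow $p$-subgroup of $G$. It has order $q^{N(N-1)/2}$, and we choose coordinates in which it is contained in the group $\mathbb U$ of upper unitriangular matrices.

\subsection{The action of $U$ on the Steinberg module}
The goal of this subsection is to show that $\St$ is a free $\K U$-module. The first lemma concerns representations of $\mathbb G_a$ only.

\begin{lemma}\label{lem:degenerate}
Let $s>a$, and let $\rho:\mathbb G_a\to\GL(V)$ correspond to the tuple $(B_0,\dots,B_{s-1})$. Let $C$ be the coefficient of $t^{p^{s-1}}$ in the action of $\rho(t)$ on $\St$. If $B_j\ne0$ for some $j\ge s-a$, then $\St$ is $C$-free.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of tuples for which $\St$ is not $C$-free. It is closed, since it is defined by a rank condition on $C^{p-1}$ and $C$ depends polynomially on the tuple. It is stable under conjugation, and under the substitutions $B_i\mapsto\lambda^{p^i}B_i$ with $\lambda\in\K^*$, which come from $t\mapsto\lambda t$. For a submodule $V'$ of $V$, the module $V'\oplus V/V'$ is a limit of conjugates of $V$, and all simple $\mathbb G_a$-modules are trivial. Hence we stay in $\mathcal Z$ when we replace $V$ by the direct sum of one of its subquotients and a trivial module.

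Suppose that the given tuple lies in $\mathcal Z$. Take $j$ maximal with $B_j\ne0$, and $v\in V$ with $B_jv\ne0$. For $m\ge0$ let $F_m$ be the span of the vectors $\rho_lv$ with $l\ge m$. By \eqref{eq:binom} we have $B_iF_m\subseteq F_{m+p^i}$. In particular $F_0$ is a submodule, and we may assume that $V$ is the direct sum of $F_0$ and a trivial module.

Choose a complement of $F_{m+1}$ in $F_m$ for each $m$. Let $\delta(\lambda)\in\GL(V)$ act on this complement as $\lambda^m$, and on the trivial summand as the identity. The tuples
\[
\bigl(\lambda^{-p^i}\delta(\lambda)B_i\,\delta(\lambda)^{-1}\bigr)_{0\le i<s},\qquad\lambda\in\K^*,
\]
lie in $\mathcal Z$, and so does their limit at $\lambda=0$. This limit is the direct sum of a trivial module and the graded module $Q=\bigoplus_mQ_m$, where $Q_m=F_m/F_{m+1}$ is spanned by the class of $\rho_mv$.

Let $J$ be the ideal generated by the $B_i$ in the commutative algebra $\K[B_0,\dots,B_{s-1}]$. By \eqref{eq:digits} and the maximality of $j$, we have $F_1\subseteq Jv$ and $F_{p^j+1}\subseteq JB_jv$. As $J$ is nilpotent, both $Q_0$ and $Q_{p^j}$ are nonzero. Moreover $\binom{p^j}{l}\equiv0\pmod p$ for $0<l<p^j$, so by \eqref{eq:binom} the sum of all the other $Q_m$ is a submodule of $Q$. The quotient has dimension two, and on it $B_j\neq0$ while $B_i=0$ for $i\ne j$.

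We conclude that $\mathcal Z$ contains the representation $t\mapsto1+t^{p^j}E_{12}$. For this representation $C=\varepsilon_{p^{s-1-j}}$, and $0\le s-1-j<a$. This contradicts \eqref{eq:rootfree}.
\end{proof}

The smoothness of $X$ enters in the next proof, where it provides the hypothesis of Lemma \ref{lem:degenerate}.

\begin{proposition}\label{prop:free}
The module $\St$ is free of rank one over $\K U$.
\end{proposition}

\begin{proof}
As $|U|=\dim\St$, it is enough to prove that $\St$ is free. Let $E\le U$ be elementary abelian with basis $g_1,\dots,g_r$, let $I$ be the augmentation ideal of $\K E$, and let $\alpha_1,\dots,\alpha_r\in\K$ be not all zero. By Theorem \ref{thm:rank}, we need only find $y\in I$ such that $\St$ is $y$-free and
\begin{equation}\label{eq:direction}
y\equiv\sum_i\alpha_i(g_i-1)\pmod{I^2}.
\end{equation}

Choose $s>a$ with $p^{s-1}\geq(q-1)N(N-1)/2$ such that $\FF:=\FF_{p^s}$ contains all the $\alpha_i$. With $\Tr$ the trace from $\FF$ to $\FF_p$, define a nontrivial homomorphism $P:(\FF,+)\to E$ and an element $y\in\K E$ by
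\[
P(t):=\prod_ig_i^{\Tr(\alpha_i^pt)},\qquad y:=-\sum_{t\in\FF^*}t^{-p^{s-1}}P(t).
\]
Recall that $-\sum_{t\in\FF^*}t^l$ is $1$ if $p^s-1$ divides $l$, and $0$ otherwise. Since
\[
P(t)\equiv1+\sum_i\Tr(\alpha_i^pt)(g_i-1)\pmod{I^2},
\]
the element $y$ satisfies \eqref{eq:direction}.

Let $\rho(t)$ be the matrix polynomial of degree less than $p^s$ that agrees with $P$ on $\FF$. The polynomial $\rho(t+t')-\rho(t)\rho(t')$ has degree less than $p^s$ in each variable and vanishes on $\FF^2$, so it is zero. Thus $\rho$ is a representation of $\mathbb G_a$ on $V$, of degree $e\ge1$ in $t$. Let $(B_0,\dots,B_{s-1})$ be its tuple.

We claim that $B_j\neq0$ for some $j\ge s-a$. Otherwise $e<p^{s-a}$ by \eqref{eq:digits}, that is, $qe<p^s$. Choose $v\in V$ with $\rho_ev\ne0$. By Lemma \ref{lem:gradient}(2),
\[
\Phi(\rho(t)v)=\Phi(v)\circ\rho(-t)\qquad\text{for all }t\in\FF.
\]
Both sides have degree less than $p^s$, so they are equal as polynomials. The left-hand side has degree exactly $qe$, because $\Phi(\rho_ev)\ne0$. The right-hand side has degree at most $e$. This contradiction proves the claim.

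Let $\rho(t)$ act on $\St$ as $\sum_m\theta_mt^m$, and put $C_j:=\theta_{p^j}$. By the claim and Lemma \ref{lem:degenerate}, $\St$ is $C_{s-1}$-free. On the other hand, $y$ acts on $\St$ as the sum of the $\theta_m$ with $m\equiv p^{s-1}\pmod{p^s-1}$. By Theorem \ref{thm:steinberg} and the choice of $s$, we have $\theta_m=0$ for $m\ge p^{2s-1}$. Hence the only power of $p$ that occurs as an index in this sum is $p^{s-1}$. By \eqref{eq:digits}, every other term is a multiple of a product of at least two of the $C_j$. Theorem \ref{thm:rank}(1), applied to the algebra $\K[c_0,\dots,c_{2s-2}]/(c_0^p,\dots,c_{2s-2}^p)$ acting through the $C_j$, now shows that $\St$ is $y$-free.
\end{proof}

\begin{corollary}\label{cor:dense}
Let $F$ be a polynomial in the entries $u_{ij}$, $i<j$, of a matrix in $\mathbb U$. Suppose that, for each $i$, it has total degree at most $q-1$ in the entries of the $i$-th row. If $F$ vanishes on $U$, then $F=0$.
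\end{corollary}

\begin{proof}
On $\mathbb U$, the top minor with columns $1,\dots,i$ equals $1$, and the one with columns $1,\dots,i-1,j$ equals $u_{ij}$. Therefore $F$ is the restriction to $\mathbb U$ of an element of $\St$. It suffices to show that the $U$-submodule of $\St$ formed by the functions vanishing on $U$ is zero. If it is not, it contains a nonzero fixed vector of the $p$-group $U$. By Proposition \ref{prop:free} the fixed vectors of $U$ in $\St$ form a line. This line is spanned by the product of the $(q-1)$-st powers of the leading principal minors of sizes $1,\dots,N-1$, and this function is equal to $1$ on $U$.
\end{proof}

\subsection{The form $\bar f$ and the invariant subspaces of $G$}
Corollary \ref{cor:dense} allows us to replace $U$ by the algebraic group $\mathbb U$ in the next two lemmas.

\begin{lemma}\label{lem:uniserial}
Two $G$-stable subspaces of $V$ of the same dimension are equal.
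\end{lemma}

\begin{proof}
Let $W$ be $G$-stable, let $w\in W$, and let $\xi\in V^*$ vanish on $W$. The function $u\mapsto\xi(uw)$ has degree at most one and vanishes on $U$. By Corollary \ref{cor:dense} it vanishes on $\mathbb U$. So $W$ is $\mathbb U$-stable, and hence it is spanned by the first $\dim W$ basis vectors.
\end{proof}

\begin{lemma}\label{lem:fewvariables}
Put $c=2$ if $q\ge3$, and $c=3$ if $q=2$. Then $\bar f$ involves only the last $c$ variables, and the subspace $W\subset V$ on which these variables vanish is $G$-stable.
\end{lemma}

\begin{proof}
The monomials $x^\nu=x_1^{\nu_1}\cdots x_N^{\nu_N}$ with all $\nu_i\le q-1$ form a basis of $\overline S$. For $u\in\mathbb U$ we have $x_i\circ u=x_i+\sum_{j>i}u_{ij}x_j$. So the coefficients of $\bar f\circ u-\bar f$ have degree at most $q-1$ in each row of $u$. They vanish on $U$, and by Corollary \ref{cor:dense} the element $\bar f$ is fixed by $\mathbb U$.

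The diagonal torus normalizes $\mathbb U$ and acts on distinct monomials through distinct characters. Hence each monomial $x^\nu$ of $\bar f$ is fixed by $\mathbb U$. Let $\nu_i>0$ and $j>i$. Substitute $x_i+tx_j$ for $x_i$ in $x^\nu$. The coefficient of $t^{\nu_i}$ must be zero in $\overline S$, which gives
\[
\nu_i+\nu_j\ge q.
\]
In particular $\nu_j>0$. Thus $x^\nu$ involves exactly the last $l$ variables for some $l$, and $l\ge c$ because its degree is $q+1$ and $\nu_i\le q-1$. If $l\ge3$, adding the three inequalities for the last three variables gives $2(q+1)\ge3q$, so that $q=2$ and $l=3$. Hence $l=c$ in all cases.

For a subspace $R\subseteq V^*$, let $\overline S(R)$ be the subalgebra of $\overline S$ generated by $R$. Using a basis adapted to two subspaces $R$ and $R'$, one sees that $\overline S(R)\cap\overline S(R')=\overline S(R\cap R')$. So there is a smallest $R$ with $\bar f\in\overline S(R)$, and it is $G$-stable. We have just seen that $R$ lies in the span of the last $c$ variables. It is equal to this span, since $\overline S(R)$ is zero in degree $q+1$ when $\dim R<c$. Its annihilator $W$ is therefore $G$-stable.
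\end{proof}

Let $W$ be as in Lemma \ref{lem:fewvariables}; it has dimension $N-c\ge1$.

\begin{lemma}\label{lem:eigenvalues}
Let $g\in G$ have order prime to $p$. If $\lambda$ is an eigenvalue of $g$ on $W$, then so is $\lambda^{q^2}$.
\end{lemma}

\begin{proof}
Write $f=\sum m_{ij}x_ix_j^q+f_1$, where $f_1$ involves only the last $c$ variables. Put $\beta(w,v):=\Phi(v)(w)$. This function is $G$-invariant by Lemma \ref{lem:gradient}(2). The form $f_1$ does not contribute to it when one of the arguments is in $W$, so
\[
\beta(w,v)=\sum_{i,j}m_{ij}w_iv_j^q\qquad\text{if } v\in W \text{ or } w\in W.
\]
It follows that
\[
W':=\{w\in V\mid\beta(w,W)=0\}\quad\text{and}\quad W'':=\{v\in V\mid\beta(W,v)=0\}
\]
are $G$-stable linear subspaces. By the two statements in Lemma \ref{lem:gradient}(1), neither $\beta(\cdot,w)$ nor $\beta(w,\cdot)$ vanishes identically for $w\in W\setminus\{0\}$. Hence $W'$ and $W''$ both have codimension $\dim W$, and $W'=W''$ by Lemma \ref{lem:uniserial}.

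Thus $\beta$ induces nondegenerate $G$-invariant pairings on $(V/W')\times W$ and on $W\times(V/W')$. Both are linear in the first argument and $q$-semilinear in the second. The first pairing shows that $\mu:=\lambda^{-q}$ is an eigenvalue of $g$ on $V/W'$. The second shows that $\mu^{-q}=\lambda^{q^2}$ is an eigenvalue of $g$ on $W$.
\end{proof}

So far, since Remark \ref{rem:setup}, only the order of $U$ has been used. The contradiction comes from one further prime divisor of $|G|$.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Let $l$ be the odd number among $N-1$ and $N$. Then $l\ge3$, and $q^l+1$ divides $|G|$. There are two cases.

\medskip
\noindent\textbf{Case 1: $(q,l)\ne(2,3)$.} By Zsigmondy's theorem \cite{Zsi} there is a prime $r$ modulo which $q$ has order $2l$. Then $r$ divides $q^l+1$, and both $-q$ and $q^2$ have order $l$ modulo $r$. Let $g\in G$ have order $r$. By Lemma \ref{lem:gradient}(3), $g$ has at least $l$ distinct eigenvalues different from $1$ on $V$. In the present case $\dim V/W=c<l$, so one of them occurs on $W$. Lemma \ref{lem:eigenvalues} then gives $\dim W\ge l\ge N-1$, whereas $\dim W\le N-2$.

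\medskip
\noindent\textbf{Case 2: $(q,l)=(2,3)$.} Here $N=4$, $\dim W=1$, and $|G|$ is divisible by $5$. Let $g\in G$ have order $5$. Since $-2$ has order $4$ modulo $5$, Lemma \ref{lem:gradient}(3) shows that the eigenvalues of $g$ are the four primitive fifth roots of unity. The eigenvalue $\lambda$ of $g$ on $W$ thus satisfies $\lambda^4\ne\lambda$, contrary to Lemma \ref{lem:eigenvalues}.

\medskip
In both cases the assumptions of Remark \ref{rem:setup} lead to a contradiction.
\end{proof}

Combining the two theorems, we obtain the answer to the question in the introduction.

\begin{corollary}\label{cor:main}
Let $q$ be a power of $p>0$, let $N\ge3$, and let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $q+1$. Then either $X$ is projectively equivalent to $\cH_{N,q}$, or $|\Lin(X)|$ is a proper divisor of $|\PGU(N,q)|$.
\end{corollary}

\section{A Hurwitz-type bound and examples}\label{sec:examples}

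Hacon, McKernan and Xu \cite{HMX} asked for bounds, polynomial in the volume, on the automorphism groups of varieties of general type in arbitrary characteristic. For smooth hypersurfaces of degree prime to the characteristic, Theorem \ref{thm:divides} gives such a bound with the best exponent. For $n=1$ it is the exponent in Theorem \ref{thm:sti}.

\begin{corollary}\label{cor:hurwitz}
Let $X$ be a smooth hypersurface of dimension $n\ge1$ and degree $d\ge n+3$, with $p\nmid d$. Then
\[
|\Aut(X)|<(d-1)^{(n+1)(n+3)}\le\bigl((n+2)^n\,K_X^n\bigr)^{n+3}.
\]
In each positive characteristic the exponent $n+3$ cannot be lowered.
\end{corollary}

\begin{proof}
Here $\Aut(X)=\Lin(X)$ and $N=n+2$. We have
\[
u(N,q)=q^{N^2-1}\prod_{i=2}^N\bigl(1-(-q)^{-i}\bigr).
\]
The product is less than $1$, as one sees by pairing each even index with the next one. It is greater than $1-\sum_{i\geq1}4^{-i}=2/3$. The first inequality follows from Theorem \ref{thm:divides}. The second follows from $K_X^n=d(d-n-2)^n$ and $d-1\le(n+2)(d-n-2)$. The last statement is shown by the hypersurfaces $\cH_{N,q}$, with $q$ running through the powers of $p$.
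\end{proof}

\begin{example}
We have $u(5,2)=2^{10}\cdot3^5\cdot5\cdot11=13685760$. In every characteristic other than $3$, the order of the automorphism group of a smooth cubic threefold divides this number. It is attained only by the Fermat cubic in characteristic $2$. The divisibility also restricts wild automorphisms: for instance, no smooth cubic threefold in characteristic $7$ has an automorphism of order $7$.
\end{example}

\begin{example}
We have $u(4,3)=2^9\cdot3^6\cdot5\cdot7=13063680$. In odd characteristic, the order of the linear automorphism group of a smooth quartic surface divides this number. It is attained only by the Fermat quartic in characteristic $3$.
\end{example}

The last example, a curve of the type studied in \cite{GV}, shows that the order of a Sylow $p$-subgroup alone does not characterize Hermitian hypersurfaces.

\begin{example}
Let $q$ be a power of the odd prime $p$, and let
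\[
f=x_1^qx_3+x_1x_3^q-x_2^{q+1}-x_2^2x_3^{q-1}.
\]
The partial derivatives of $f$ have no common zero in $\PP^2$, and $\bar f=-x_2^2x_3^{q-1}\ne0$. So $X$ is smooth and not Hermitian. The substitution
\[
(x_1,x_2,x_3)\mapsto\bigl(x_1+(b^q+2b)x_2+ex_3,\ x_2+bx_3,\ x_3\bigr)
\]
preserves $f$ whenever $b^{q^2}+2b^q=b$ and $e^q+e=b^{q+1}+b^2$. There are $q^3$ such pairs $(b,e)$, and $q^3$ is the $p$-part of $u(3,q)$.
\end{example}

When $p$ divides $d$, the hypersurfaces $Y$ and $Z$ of Section \ref{sec:char} need not be smooth, and our proof does not apply. We do not know whether Theorem \ref{thm:divides} holds in that case.

\end{document}
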